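# Constrained Moment Restriction Models without Identification Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernozhukov, Newey, and Santos (2023) test shape restrictions by comparing a constrained GMM criterion with a bootstrap critical value. Their size guarantee requires a rate of convergence, smooth moments, an entropy bound, and constraint qualifications. We give critical values for the same statistics that need none of these conditions. Uniform size control follows from a central limit theorem and related conditions at one parameter value, with no restriction on the moments elsewhere or on the constraint set. With standard instruments, the number of moments need only satisfy $k_n^2=o(n)$, and this rate is sharp for the Gaussian multiplier bootstrap. In regular point identified models the new critical values are asymptotically no larger than the original ones, up to an arbitrarily small change of level. Under partial identification we show that no identification-robust critical value can always have this property.

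## 1 Introduction

Economic theory often implies that an unknown function is monotone, convex, or compatible with utility maximization. These restrictions are most useful when the data say little about the function, as in ill-posed instrumental variable (IV) models. In such models it is also hard to know how fast an estimator converges, or whether it converges at all.

Chernozhukov, Newey, and Santos (2023), henceforth CNS, provide a general theory of inference under shape restrictions in conditional moment models. Their statistics are the minimum $I_n(R)$ of a GMM criterion over a constraint set $R$, and the recentered version $I_n(R)-I_n(\Theta)$. Their critical values estimate the local parameter space around an estimator of the identified set. The resulting size guarantee (Theorems 3.1 and 3.2, Corollaries 3.1 and 3.2) uses a local identification condition, a bracketing bound, differentiable conditional moments, and smooth constraints satisfying rank conditions. The bandwidths are restricted in terms of an unknown rate of convergence. Throughout, assumptions and results with a decimal point in their number refer to the April 2022 draft of CNS.

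We keep both statistics and change the critical values. Theorem 1 shows that all of these conditions can then be dropped. What remains concerns only the weighting matrix and the moments at a single point satisfying the null hypothesis. In the demand model of CNS, with $k_n$ spline instruments and $j_n$ sieve terms, their requirement $k_n^4j_n^5\log^5 n=o(n)$ becomes $k_n^2=o(n)$, with $j_n$ unrestricted.

Projecting an Anderson–Rubin test also gives robustness, but it sacrifices power when the parameter is well identified. Theorem 2 shows that our tests avoid this loss in regular point identified models. Two further results mark the limits of the improvement. By Theorem 3, the power comparison cannot extend to all partially identified models, for our critical value or any other robust one. By Theorem 4, the condition $k_n^2=o(n)$ cannot be weakened to $k_n^2=O(n)$.

The main difficulty is that the estimated local geometry depends on the sampling error being bootstrapped. We let the data choose how far the bootstrap may move the parameter. We then prove that, up to a negligible error, the geometry within this range is determined by $O_P(1)$ exceptional observations. Conditioning on these observations removes the dependence. The argument needs no envelope, moment, or entropy condition on the class of moment functions.

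Our results belong to a large literature on constrained inference. Zhu (2020) and Fang and Seo (2021) treat convex restrictions, and Breunig and Chen (2024) obtain adaptive tests in nonparametric IV models. Fry (2026) allows general constraints given a sufficiently accurate initial estimator. Bai et al. (2026) test linear systems with unknown coefficients and polyhedral constraints by sample splitting. In the weak identification literature, Chaudhuri and Zivot (2011) and D. Andrews (2017) combine robustness with efficiency under strong identification for finite dimensional smooth nuisance parameters. I. Andrews and Mikusheva (2016) handle an unknown mean function by conditioning when testing a parameter value. We know of no earlier test that allows arbitrary moments, parameter spaces, and constraints while retaining the power of the CNS test.

Several ingredients are borrowed. Maximizing a critical value over a preliminary confidence set is due to Berger and Boos (1994) and Silvapulle (1996). Bootstrapping locally at each candidate parameter, within a bounded region, appears in Kaido, Molinari, and Stoye (2019). The small constant added to the critical value follows D. Andrews and Shi (2013). Our radius is based on a local Gaussian complexity, in the spirit of Bartlett, Bousquet, and Mendelson (2005). The primitive conditions use a Wasserstein bound of Fang, Su, Wang, and Wang (2026).

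Section 2 introduces the test in a linear model. Section 3 develops the general theory, and Section 4 returns to the applications in CNS. Proofs are in the Appendix.

## 2 Illustration with Linear Instrumental Variables

Let $Z\in\mathbf R^k$ and $X\in\mathbf R^j$ with $j\le k$, where both dimensions may grow. We test whether $E_P[(Y-X'\theta_0)Z]=0$ for some $\theta_0$ in $R=\{\theta:F\theta=f_1,\ G\theta\le f_2\}$. The rows $G_l$ of $G$ have unit length. Set
$$S_n(\theta)=\frac1{\sqrt n}\sum_{i=1}^n(Y_i-X_i'\theta)Z_i,\qquad \hat\Pi_n=\frac1n\sum_{i=1}^nZ_iX_i'.$$
For a weighting matrix $\hat\Sigma_n$, the statistic satisfies the identity
$$I_n(R)\equiv\min_{\theta\in R}\|\hat\Sigma_nS_n(\theta)\|_2=\min_{h:\ \theta_0+h/\sqrt n\in R}\|\hat\Sigma_n\{S_n(\theta_0)-\hat\Pi_nh\}\|_2 .$$

We would like to replace $S_n(\theta_0)$ by a bootstrap draw. For i.i.d. $N(0,1)$ weights $\omega_i$, let $\hat{\mathbb W}_n(\theta)$ be $n^{-1/2}$ times the $\omega$-weighted sum of the demeaned vectors $(Y_i-X_i'\theta)Z_i$. Write $E_\omega$ and $\hat q_\beta$ for the expectation and the $\beta$ quantile given the data.

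Since $\theta_0$ is unknown, we consider every point of the Anderson–Rubin set
$$\hat C_n=\{\theta\in R:\|\hat\Sigma_nS_n(\theta)\|_2\le\hat q_{1-\gamma}(\|\hat\Sigma_n\hat{\mathbb W}_n(\theta)\|_2)+\delta_n\}.$$
Since $\hat\Pi_n$ is correlated with $S_n(\theta_0)$, we only use those $h$ for which the noise in $\hat\Pi_nh$ is small. With $\hat\sigma_n=E_\omega\|n^{-1/2}\sum_i\omega_iZ_iX_i'\|_{o,2}$, where $\|\cdot\|_{o,p}$ is the $\ell_p$ operator norm, let
$$\hat T_n(\theta)=\inf\{\|\hat\Sigma_n(\hat{\mathbb W}_n(\theta)-\hat\Pi_nh)\|_2:\ \theta+h/\sqrt n\in R,\ \ \hat\sigma_n\|h\|_2<\sqrt n\lambda_n\}.$$
We reject when $I_n(R)>\hat q_{1-\alpha+\gamma}(\hat T_n(\theta))+\delta_n$ for every $\theta\in\hat C_n$. Here $\gamma<\alpha$ and $\delta_n\le1$ are small, and $\lambda_n=o(\delta_n)$. By Section 3, this test is valid however weak the instruments are.

The CNS bootstrap statistic is $\hat U_n(R)=\min_h\|\hat\Sigma_n(\hat{\mathbb W}_n(\hat\theta_n)-\hat\Pi_nh)\|_2$, where $\hat\theta_n$ is the constrained estimator. The minimum is over $h$ with $Fh=0$ and $G_lh\le\sqrt n\max\{0,f_{2l}-G_l\hat\theta_n-r_n\}$ for all $l$. With informative instruments, our statistic is asymptotically no larger.

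**Proposition 1.** *Let $\|Z\|_2\vee\|X\|_2\lesssim\sqrt k$, let $E_P[ZZ']$ and $E_P[XX']$ have bounded eigenvalues, and let $\|\hat\Sigma_n\|_{o,2}\vee\|\hat\Sigma_n^{-1}\|_{o,2}=O_P(1)$. Suppose some $\theta_0\in R$ satisfies $|Y-X'\theta_0|\lesssim1$ and $\|E_P[(Y-X'\theta_0)Z]\|_2\lesssim\sqrt{k/n}$. Let $s_n$ be the smallest singular value of $E_P[ZX']$. If $k^2\log(2k)=o(ns_n^2\lambda_n^2)$ and $\sqrt{k/n}=o(s_nr_n)$, then*
$$\sup_{\theta\in\hat C_n}\hat T_n(\theta)\le\hat U_n(R)+o_P(\lambda_n).$$

The moments need not vanish at $\theta_0$, so the proposition covers alternatives as well as the null.

## 3 General Analysis

Let $\{V_i\}_{i=1}^n$ be i.i.d. with law $P$. In CNS the identified set $\Theta_0$ consists of the $\theta\in\Theta$ with $E_P[\rho_\jmath(X,\theta)|Z_\jmath]=0$ for all $\jmath$. The null hypothesis is $\Theta_0\cap R\ne\emptyset$, and $\mathbf P_0$ is the set of laws satisfying it. Multiplying the residuals by transformations $q^{k_n}(Z)$ of the instruments gives a vector $g(V,\theta)\in\mathbf R^{k_n}$.

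We allow $g$ to be any function, $R$ any set, and $\Theta_n$ any subset of $\Theta$, including $\Theta$ itself. All may depend on $n$. Suprema over $\theta$ are assumed to be computable along countable subsets, and probability spaces are enlarged as needed.

Fix $p\in[2,\infty]$ and write $\|a\|_\Sigma=\|\Sigma a\|_p$. Let $\Theta_n^{\rm r}=\Theta_n\cap R$ and $\Theta_n^{\rm u}=\Theta_n$. With $S_n(\theta)=n^{-1/2}\sum_ig(V_i,\theta)$, the statistics are
$$I_n(R)=\inf_{\theta\in\Theta_n^{\rm r}}\|S_n(\theta)\|_{\hat\Sigma_n},\qquad I_n(\Theta)=\inf_{\theta\in\Theta_n^{\rm u}}\|S_n(\theta)\|_{\hat\Sigma_n}.$$

### 3.1 The Critical Values

Choose $\gamma_n\in(0,\alpha)$, $\delta_n\in(0,1]$, $\lambda_n>0$, and a nonrandom pseudometric $d$ on $\Theta_n$. The multiplier process is
$$\hat{\mathbb W}_n(\theta)=\frac1{\sqrt n}\sum_{i=1}^n\omega_i\Big\{g(V_i,\theta)-\frac1n\sum_{l=1}^ng(V_l,\theta)\Big\}.$$

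**The Candidate Set.** Let
$$\hat C_n=\{\theta\in\Theta_n^{\rm r}:\|S_n(\theta)\|_{\hat\Sigma_n}\le\hat q_{1-\gamma_n}(\|\hat{\mathbb W}_n(\theta)\|_{\hat\Sigma_n})+\delta_n\}.$$

**The Neighborhoods.** For $s\in\{{\rm r},{\rm u}\}$ and $\ell\in[0,\infty]$, let $N^s(\theta,\ell)=\{\theta\}\cup\{\theta'\in\Theta_n^s:d(\theta,\theta')<\ell\}$ and
$$\hat\Gamma^s(\theta,\ell)=E_\omega\sup_{\theta'\in N^s(\theta,\ell)}\Big\|\frac1{\sqrt n}\sum_{i=1}^n\omega_i\{g(V_i,\theta')-g(V_i,\theta)\}\Big\|_p .$$
This function of $\ell$ vanishes at zero and is nondecreasing and left continuous. Hence there is a largest $\hat\ell^s(\theta)\in[0,\infty]$ with $\hat\Gamma^s(\theta,\hat\ell^s(\theta))\le\lambda_n$. Set $\hat N^s(\theta)=N^s(\theta,\hat\ell^s(\theta))$.

**The Bootstrap Statistics.** Define
$$\begin{aligned}
\hat T^{\rm r}(\theta)&=\inf_{\theta'\in\hat N^{\rm r}(\theta)}\|\hat{\mathbb W}_n(\theta)+S_n(\theta')-S_n(\theta)\|_{\hat\Sigma_n},\\
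\hat T^{\rm u}(\theta)&=\inf_{\theta'\in\Theta_n}\|\hat{\mathbb W}_n(\theta)+S_n(\theta')-S_n(\theta)\|_{\hat\Sigma_n},\\
\hat\Delta(\theta)&=\inf_{\theta'\in\hat N^{\rm u}(\theta)}\|S_n(\theta')\|_{\hat\Sigma_n}-I_n(\Theta).
\end{aligned}$$
The correction $\hat\Delta(\theta)$ is zero when an unconstrained minimizer lies in $\hat N^{\rm u}(\theta)$. Our critical values are
$$\begin{aligned}
\hat c_{1n}&=\delta_n+\sup_{\theta\in\hat C_n}\hat q_{1-\alpha+\gamma_n}(\hat T^{\rm r}(\theta)),\\
\hat c_{2n}&=\delta_n+\sup_{\theta\in\hat C_n}\big\{\hat q_{1-\alpha+\gamma_n}(\hat T^{\rm r}(\theta)-\hat T^{\rm u}(\theta))+\hat\Delta(\theta)\big\}.
\end{aligned}$$
We set $\sup\emptyset=-\infty$, so both tests reject when $\hat C_n$ is empty.

### 3.2 Main Results

#### 3.2.1 Size

**Assumption 1.** *For each $n$ and $P\in\mathbf P_0$ there are a point $\theta_0\in\Theta_n\cap R$, a centered Gaussian vector $\mathbb W$, and a nonrandom matrix $\Sigma_P$ such that, uniformly in $P\in\mathbf P_0$:*

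*(i) $\|S_n(\theta_0)-\mathbb W\|_p=o_P(\delta_n)$;*

*(ii) $\|\hat{\mathbb W}_n(\theta_0)-\mathbb W^\star\|_p=o_P(\delta_n)$ for a copy $\mathbb W^\star$ of $\mathbb W$ that is independent of the data;*

*(iii) $\max_i\|g(V_i,\theta_0)\|_p=o_P(\delta_n\sqrt n)$;*

*(iv) $\|\Sigma_P\|_{o,p}\vee\|\Sigma_P^{-1}\|_{o,p}=O(1)$ and $\|\hat\Sigma_n-\Sigma_P\|_{o,p}(1+E\|\mathbb W\|_p)=o_P(\delta_n)$.*

Parts (i), (ii), and (iv) follow from the assumptions of CNS whenever $\delta_n\ge a_n$, their coupling rate. They impose couplings uniformly over the sieve, whereas we need them at one point. Part (iii) says that no single observation matters at $\theta_0$. It holds in each of their examples, and Remark 1 gives a variant that omits it. Under weak identification, part (iv) calls for a weighting matrix that does not rely on a first-step estimator, such as the two stage least squares weight.

**Theorem 1.** *If Assumption 1 holds and $\lambda_n=o(\delta_n)$, then*
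$$\limsup_{n\to\infty}\sup_{P\in\mathbf P_0}P(I_n(R)>\hat c_{1n})\le\alpha,\qquad
\limsup_{n\to\infty}\sup_{P\in\mathbf P_0}P(I_n(R)-I_n(\Theta)>\hat c_{2n})\le\alpha .$$

Theorem 1 uses no counterpart of the following conditions in CNS:

- entropy and continuity of the moment class (Assumptions 3.2(iii) and 3.3(ii));
- identification and rates of convergence (Assumptions 3.4, 3.6(i), 3.12, and 3.13);
- differentiability of the moments (Assumption 3.5);
- smoothness and qualification of the constraints (Assumptions 3.8–3.10).

For $\theta\ne\theta_0$, the vector $g(V,\theta)$ need not even be integrable. The anti-concentration condition, Assumption 3.14, is avoided through the slack $\delta_n$, as in Corollary S.3.1 of CNS.

For primitive conditions, let $\xi=g(V,\theta_0)-E_P[g(V,\theta_0)]$ have covariance $\Omega$, with pseudoinverse $\Omega^\dagger$, and set
$$\mu_n=k_n^2+\sup_{P\in\mathbf P_0}E_P[\|\xi\|_2^2\,\xi'\Omega^\dagger\xi].$$

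**Corollary 1.** *Suppose that, uniformly in $P\in\mathbf P_0$, the norms $\|\Omega\|_{o,2}$, $\|\Sigma_P\|_{o,p}$, and $\|\Sigma_P^{-1}\|_{o,p}$ are bounded, $\sqrt n\|E_P[g(V,\theta_0)]\|_p=o(\delta_n)$, and $\sqrt{k_n}\|\hat\Sigma_n-\Sigma_P\|_{o,p}=o_P(\delta_n)$. If $\mu_n=o(n\delta_n^4)$ and $\lambda_n=o(\delta_n)$, then the conclusions of Theorem 1 hold.*

We have $\mu_n\lesssim k_n^2$ if $\|\xi\|_2\lesssim\sqrt{k_n}$. The same is true if $E_P\|\xi\|_2^4\lesssim k_n^2$ and the eigenvalues of $\Omega$ are bounded away from zero. In either case the growth condition is $k_n^2=o(n)$, with $\delta_n$ fixed or decreasing slowly.

**Remark 1.** The sets $\hat N^s(\theta)$ may be replaced by nonrandom balls on which the empirical process oscillates by $o_P(\delta_n)$. In the proof one then takes $m^s=E_P[D]$ and $A=\emptyset$, and Assumption 1(iii) is not needed. Under the conditions of CNS, balls with radius of the order of their bandwidth $\ell_n$ qualify. ∎

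**Remark 2.** Enlarging $\hat C_n$, or shrinking the sets $\hat N^s(\theta)$ in any data dependent way, raises the critical values and so preserves validity. This covers the test of Section 2, where $\hat\Gamma^{\rm r}(\theta,\ell)\le\ell\hat\sigma_n$. The supremum over $\hat C_n$ makes our tests more costly to compute than those of CNS. We do not study computation or finite sample performance here. ∎

#### 3.2.2 Power

We now use the notation of CNS. Their bootstrap statistic is $\hat U_n(R|\ell_n)=\inf_{\theta\in\hat\Theta_n^{\rm r}}\hat u_n(\theta)$, where
$$\hat u_n(\theta)=\inf_{h\in\hat V_n(\theta,R|\ell_n)}\|\hat{\mathbb W}_n(\theta)+S_n(\theta+h/\sqrt n)-S_n(\theta)\|_{\hat\Sigma_n}.$$
Here $\hat V_n$ is their estimated local parameter space, and $\hat\Theta_n^{\rm r}$ is the set of $\theta\in\Theta_n^{\rm r}$ with $\|S_n(\theta)\|_{\hat\Sigma_n}\le I_n(R)+\sqrt n\tau_n$. The statistic $\hat U_n(\Theta|+\infty)$ is the unconstrained analogue, with $h$ ranging over the span of $\Theta_n$. The sieve approximations to $\Theta_0\cap R$ and $\Theta_0$ are $\Theta_{0n}^{\rm r}$ and $\Theta_{0n}^{\rm u}$. Their rate of convergence in the norm $\|\cdot\|_{\mathbf E}$ is $\mathcal R_n=\nu_nb_n/\sqrt n$, where $b_n=k_n^{1/p}\sqrt{\log(1+k_n)}B_nJ_n$ and we take $J_n\ge1$.

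**Assumption 2.** *(i) The conditions of Theorems 3.1(i) and 3.2 hold. (ii) For each fixed $M$, Assumptions 3.12(ii)(iii) also hold with $\hat\Theta_n^{\rm r}$ replaced by $L_n(M)=\{\theta\in\Theta_n^{\rm r}:\|S_n(\theta)\|_{\hat\Sigma_n}\le Mb_n\}$. (iii) $d(\theta,\theta')\asymp\|\theta-\theta'\|_{\mathbf E}$, $\lambda_n\ge a_n$, and $\gamma_n=\gamma$ is fixed.*

Part (ii) slightly strengthens the conditions of CNS. It places near minimizers in the interior of $\Theta_n$ and in the region where their identification condition applies. It is automatic if $\sqrt n\tau_n/b_n\to\infty$, since then $L_n(M)\subseteq\hat\Theta_n^{\rm r}$ for large $n$.

**Theorem 2.** *Let Assumption 2 hold and $\gamma<\gamma'<\alpha$. Each of the following holds with probability tending to one, uniformly in $P\in\mathbf P_0$ and hence along any sequence contiguous to a sequence in $\mathbf P_0$.*

*(i) $\hat c_{1n}\le\sup_{\theta\in\hat C_n}\hat q_{1-\alpha+\gamma}(\hat u_n(\theta))+\delta_n$.*

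*(ii) If $\Theta_{0n}^{\rm r}$ is a singleton, then $\hat c_{1n}\le\hat q_{1-\alpha+\gamma'}(\hat U_n(R|\ell_n))+\delta_n+a_n$.*

*(iii) If in addition $\Theta_{0n}^{\rm u}$ is a singleton and the conditions of Corollary 3.2 other than Assumption 3.14 hold, then*
$$\hat c_{2n}\le\hat q_{1-\alpha+\gamma'}\big(\hat U_n(R|\ell_n)-\hat U_n(\Theta|+\infty)\big)+\delta_n+a_n .$$

Without anti-concentration, CNS use the critical value $\hat q_{1-\alpha+\eta}(\hat U_n(R|\ell_n))+\eta$ for a small $\eta>0$. Take $\gamma<\eta$ and $\delta_n\to0$. Part (ii) then says that our test rejects whenever theirs does, outside an event of vanishing probability. This holds for every admissible choice of their bandwidths $r_n$, $\ell_n$, and $\tau_n$, none of which enters our test.

### 3.3 Sharpness

#### 3.3.1 Partial Identification

Under partial identification, CNS minimize over $\theta$ inside the quantile, while Theorem 2(i) maximizes outside it. The next result shows that this gap cannot be closed.

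Let $X\sim N(\mu,I_N)$ with $\mu\in\mathbf R^N$ unknown. Let $g(X,\theta)$ be the polynomial in $\theta\in[0,N+1]$ of degree less than $N$ with $g(X,j)=X_j$. Take $R=\{\theta:\prod_{j=1}^N(\theta-j)=0\}$ and $\hat\Sigma_n=1$. The null hypothesis is that some $\mu_j$ equals zero. Let $P_0$ correspond to $\mu=0$, and let $\mathcal Z\sim N(0,1)$.

**Theorem 3.** *If a critical value $\hat c_n$ satisfies $P_0(\hat c_n\le c)\to1$, then*
$$\liminf_{n\to\infty}\sup_{P\in\mathbf P_0}P(I_n(R)>\hat c_n)\ge P(|\mathcal Z|>c).$$
*In particular, the CNS test with $\sqrt n\tau_n\to\infty$ and $\ell_n<1$ has asymptotic size at least $\alpha^{1/N}$ in this model.*

There is no conflict with CNS, whose identification and rate conditions do not hold uniformly here. The theorem shows that without those conditions the size of their test can be arbitrarily close to one. It also shows that a robust critical value cannot converge under $P_0$ to a limit below the normal quantile $z_{1-\alpha/2}$. Since $\hat T^{\rm r}(\theta)\le|\hat{\mathbb W}_n(\theta)|$, ours is at most $z_{1-\alpha/2}+o_P(1)$ when $\gamma_n,\delta_n\to0$.

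#### 3.3.2 The Number of Moments

Let $g(X,\theta)=X-\theta$, $\Theta_n=\mathbf R^k$, $R=\{\theta\le0\}$, $\hat\Sigma_n=I_k$, and $p=2$, with $d$ Euclidean. The coordinates of $X$ are $\sqrt k(N_j-1/k)$ for independent Poisson variables $N_j$ with mean $1/k$. Then $\theta_0=0$, $\Omega=I_k$, and $\mu_n\le6k^2$.

**Theorem 4.** *For integers $c$ and $m$, let $k=cm$ and $n=cm^2$, so that $k^2=cn$. If $\gamma_n\le\alpha/2$ and $n^{1/4}\lambda_n\to\infty$, then*
$$\lim_{c\to\infty}\liminf_{m\to\infty}P(I_n(R)>\hat c_{1n})=1.$$
*The same holds for the CNS critical value with $\ell_n=+\infty$ and any $r_n$.*

Thus $o(n)$ cannot be replaced by $O(n)$ in Corollary 1 with fixed $\delta_n$, even for linear moments and a convex cone. The theorem concerns these Gaussian multiplier critical values. It does not rule out better rates for other resampling schemes.

## 4 Demand Analysis and Quantile Treatment Effects

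In the heterogeneous demand model in Section 4 of CNS, the residuals are $1\{Y\le c_\jmath\}-F(c_\jmath|W)$. The set $R$ requires $F$ to be generated by a distribution of preferences with a hypothesized mean welfare effect. Let $\zeta_n=\sup_w\|q^{k_n}(w)\|_2$.

**Corollary 2.** *Let Assumptions 4.1(i)(iv), 4.2(ii), and 4.3(ii) hold, and let $\sqrt{k_n}\|\hat\Sigma_n-\Sigma_P\|_{o,2}=o_P(1)$ uniformly in $P\in\mathbf P_0$. Fix $\delta_n=\delta$ and let $\lambda_n\to0$. If $k_n(k_n+\zeta_n^2)=o(n)$, then both tests have asymptotic size at most $\alpha$.*

The growth condition is $k_n^2=o(n)$ for splines and wavelets. For any basis allowed by Assumption 4.2(i), $k_n^3=o(n)$ suffices. By comparison, Assumption 4.4(iii) requires $k_n^4j_n^5\log^5n=o(n)$.

The residual $1\{Y\le\theta(D)\}-\tau$ in their quantile IV model is also bounded. With their bounded instruments, Corollary 1 again requires only $k_n^2=o(n)$, together with the bias and weighting conditions. The degree of ill-posedness plays no further role. In particular, the recentered test is valid in severely ill-posed models, a case that CNS note their conditions exclude.

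## Appendix

The letter $C$ denotes constants that do not depend on $n$ or $P$.

### A.1 Proof of Theorem 1

It suffices to argue along an arbitrary sequence $P=P_n\in\mathbf P_0$. Fix $\eta\in(0,1)$. We use Lemmas 1–3 below.

**Step 1: Nonrandom neighborhoods.** For $s\in\{{\rm r},{\rm u}\}$, choose $\ell^s\in[0,\infty]$ with
$$P(\hat\ell^s(\theta_0)>\ell^s)\le\eta\le P(\hat\ell^s(\theta_0)\ge\ell^s),$$
and set $N^s=N^s(\theta_0,\ell^s)$. The event
$$\mathcal E=\{\hat\ell^{\rm r}(\theta_0)\le\ell^{\rm r},\ \hat\ell^{\rm u}(\theta_0)\le\ell^{\rm u}\}$$
has probability at least $1-2\eta$, and on it $\hat N^s(\theta_0)\subseteq N^s$. Moreover, $P(\hat\Gamma^s(\theta_0,\ell^s)\le\lambda_n)\ge\eta$.

**Step 2: Exceptional observations.** Let $f(v)=n^{-1/2}\{g(v,\cdot)-g(v,\theta_0)\}$ and $D=\sum_if(V_i)=S_n(\cdot)-S_n(\theta_0)$. Lemma 1, applied on $N^s$, gives a set $A^s$ with $nP(A^s)\le\log(1/\eta)$ and a random function $m^s$ with
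$$\sup_{\theta\in N^s}\|D(\theta)-m^s(\theta)\|_p=O_P(\lambda_n)=o_P(\delta_n).\tag{1}$$
Let $A=A^{\rm r}\cup A^{\rm u}$. Let $\mathcal H$ be the $\sigma$-field that records which observations lie in $A$ and their values. Both $m^s$ are $\mathcal H$-measurable, and hence so are the functions
$$F^s(z)=\inf_{\theta\in N^s}\|z+m^s(\theta)\|_{\Sigma_P}.$$
These functions are $C$-Lipschitz under $\|\cdot\|_p$. By Lemma 2, there is a copy $\tilde{\mathbb W}$ of $\mathbb W$, independent of $\mathcal H$, with $\|S_n(\theta_0)-\tilde{\mathbb W}\|_p=o_P(\delta_n)$.

**Step 3: Comparisons.** Let $e_n=\|\hat\Sigma_n-\Sigma_P\|_{o,p}$. For all $a$ we have $|\|a\|_{\hat\Sigma_n}-\|a\|_{\Sigma_P}|\le Ce_n\|a\|_{\Sigma_P}$. Also $\inf_{N^s}\|z+D\|_{\Sigma_P}\le C\|z\|_p$, because $D(\theta_0)=0$. Hence (1) gives
$$\Big|\inf_{\theta\in N^s}\|z+D(\theta)\|_{\hat\Sigma_n}-F^s(z)\Big|\le Ce_n\|z\|_p+o_P(\delta_n),\tag{2}$$
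where the last term does not depend on $z$. By Assumption 1, the right side is $o_P(\delta_n)$ at $z=S_n(\theta_0)$ and at $z=\hat{\mathbb W}_n(\theta_0)$. On $\mathcal E$ we have $\hat N^s(\theta_0)\subseteq N^s\subseteq\Theta_n^s$, so
$$\begin{aligned}
I_n(R)&\le F^{\rm r}(\tilde{\mathbb W})+o_P(\delta_n),&\hat T^{\rm r}(\theta_0)&\ge F^{\rm r}(\mathbb W^\star)+o_P(\delta_n),\\
I_n(\Theta)+\hat\Delta(\theta_0)&\ge F^{\rm u}(\tilde{\mathbb W})+o_P(\delta_n),&\hat T^{\rm u}(\theta_0)&\le F^{\rm u}(\mathbb W^\star)+o_P(\delta_n).
\end{aligned}\tag{3}$$

**Step 4: Conclusion.** Lemma 3 with $F=\|\cdot\|_{\Sigma_P}$, applied on the whole sample space, gives $P(\theta_0\notin\hat C_n)\le\gamma_n+o(1)$.

For the first test, let $T=I_n(R)$, $T^\star=\hat T^{\rm r}(\theta_0)$, and $F=F^{\rm r}$. For the second, let
$$T=I_n(R)-I_n(\Theta)-\hat\Delta(\theta_0),\qquad T^\star=\hat T^{\rm r}(\theta_0)-\hat T^{\rm u}(\theta_0),\qquad F=F^{\rm r}-F^{\rm u}.$$
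In either case, if the test rejects and $\theta_0\in\hat C_n$, then $T>\hat q_{1-\alpha+\gamma_n}(T^\star)+\delta_n$. By (3) and Lemma 3, the rejection probability is at most
$$\gamma_n+2\eta+(\alpha-\gamma_n)+o(1).$$
Since $\eta$ was arbitrary, the theorem follows. ∎

**Lemma 1.** *For each $v$, let $f(v)$ be a map from a set $N$ to $\mathbf R^k$, and write $|x|=\sup_{\theta\in N}\|x(\theta)\|_p$. Suppose that $P(E_\omega|\sum_i\omega_if(V_i)|\le\lambda)\ge\eta>0$. Define $A=\{v:|f(v)|>2\lambda\}$ and*
$$m=\sum_{i=1}^nf(V_i)1\{V_i\in A\}+nE_P[f(V)1\{V\notin A\}].$$
*Then $nP(A)\le\log(1/\eta)$ and $E_P|\sum_if(V_i)-m|\le21\lambda/\eta$.*

*Proof.* Let $\Gamma(x_1,\dots,x_n)=E_\omega|\sum_i\omega_ix_i|$. By Jensen's inequality, setting some arguments to zero cannot increase $\Gamma$. In particular, $\Gamma\ge\sqrt{2/\pi}\max_i|x_i|$. Thus no observation lies in $A$ when $\Gamma(f(V_1),\dots,f(V_n))\le\lambda$. This gives $\eta\le(1-P(A))^n\le e^{-nP(A)}$, which is the first claim.

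Let $x_i=f(V_i)1\{V_i\notin A\}$ and $G=\Gamma(x_1,\dots,x_n)$. Then $G$ is bounded and $P(G\le\lambda)\ge\eta$. Let $G_i$ be $G$ with $x_i$ set to zero, so that $0\le G-G_i\le2\lambda$. The triangle inequality gives $\sum_iG_i\ge(n-1)G$, that is, $\sum_i(G-G_i)\le G$. This is the familiar self-bounding property, and the Efron–Stein inequality (Boucheron, Lugosi, and Massart, 2013, Chapter 3) yields
$$\mathrm{Var}(G)\le E\sum_i(G-G_i)^2\le2\lambda E[G].$$
If $E[G]\ge2\lambda$, Chebyshev's inequality gives $\eta\le P(G\le E[G]/2)\le8\lambda/E[G]$. So $E[G]\le8\lambda/\eta$ in all cases. By symmetrization and the comparison of Rademacher with Gaussian averages,
$$E\Big|\sum_if(V_i)-m\Big|=E\Big|\sum_i(x_i-E[x_i])\Big|\le2\sqrt{\pi/2}\,E[G]\le21\lambda/\eta.\qquad∎$$

**Lemma 2.** *Let Assumptions 1(i)(iii) hold and $nP(A)=O(1)$. Let $\mathcal H$ record which observations lie in $A$ and their values. Then there is a copy $\tilde{\mathbb W}$ of $\mathbb W$, independent of $\mathcal H$, with $\|S_n(\theta_0)-\tilde{\mathbb W}\|_p=o_P(\delta_n)$.*

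*Proof.* For large $n$ we have $P(A)<1$. Replace each $V_i\in A$ by an independent draw from $P(\cdot|A^c)$. Given $\mathcal H$, the resulting sample $\{V_i'\}$ is i.i.d. from $P(\cdot|A^c)$, so it is independent of $\mathcal H$.

Next draw an independent i.i.d. sample $\{V_i''\}$ from $P$. Set $\tilde V_i=V_i''$ if $V_i''\in A$, and $\tilde V_i=V_i'$ otherwise. Then $\{\tilde V_i\}$ is i.i.d. from $P$ and independent of $\mathcal H$. The number $K$ of indices with $\tilde V_i\ne V_i$ has mean at most $2nP(A)$. For $\tilde S_n=n^{-1/2}\sum_ig(\tilde V_i,\theta_0)$, Assumption 1(iii) gives
$$\|S_n(\theta_0)-\tilde S_n\|_p\le\frac K{\sqrt n}\Big\{\max_i\|g(V_i,\theta_0)\|_p+\max_i\|g(\tilde V_i,\theta_0)\|_p\Big\}=o_P(\delta_n).$$
Finally, use $\tilde S_n$ and independent randomization to generate $\tilde{\mathbb W}$ so that $(\tilde S_n,\tilde{\mathbb W})$ has the law of $(S_n(\theta_0),\mathbb W)$. The claim follows from Assumption 1(i). ∎

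**Lemma 3.** *Let the $\sigma$-field $\mathcal H$ and the event $\mathcal E$ be determined by the data, and let $F$ be an $\mathcal H$-measurable continuous function. Let $\tilde{\mathbb W}$ and $\mathbb W^\star$ have the same law, with $\tilde{\mathbb W}$ independent of $\mathcal H$ and $\mathbb W^\star$ independent of the data. Suppose that $T\le F(\tilde{\mathbb W})+o_P(\delta_n)$ and $T^\star\ge F(\mathbb W^\star)+o_P(\delta_n)$ on $\mathcal E$. Then for any $\beta_n\in[1-\alpha,1)$,*
$$P(\mathcal E\cap\{T>\hat q_{\beta_n}(T^\star)+\delta_n\})\le1-\beta_n+o(1).$$

*Proof.* The law of $F(\tilde{\mathbb W})$ given $\mathcal H$ equals the law of $F(\mathbb W^\star)$ given the data. Let $Q$ be its quantile function.

The event $\mathcal E\cap\{T^\star<F(\mathbb W^\star)-\delta_n/2\}$ has probability $o(1)$. By Markov's inequality there is $\epsilon_n\to0$ such that, with probability tending to one, its conditional probability given the data is at most $\epsilon_n$. When this bound and $\mathcal E$ both hold, we have $\hat q_{\beta_n}(T^\star)+\delta_n/2\ge Q(\beta_n-\epsilon_n)$. The probability in the lemma is therefore at most
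$$P(F(\tilde{\mathbb W})>Q(\beta_n-\epsilon_n))+o(1)\le1-\beta_n+\epsilon_n+o(1).\qquad∎$$

### A.2 Proofs of Corollaries 1 and 2

**Proof of Corollary 1.** We verify Assumption 1 with $\mathbb W\sim N(0,\Omega)$, using $\|\cdot\|_p\le\|\cdot\|_2$.

Let $\bar\xi$ be the difference of two independent copies of $\xi$. Fang, Su, Wang, and Wang (2026, Theorem 2.1) show that the quadratic Wasserstein distance satisfies
$$\mathcal W_2^2\Big(\frac1{\sqrt n}\sum_i\xi_i,\ N(0,\Omega)\Big)\le\frac2nE[\|\bar\xi\|_2^2\,\bar\xi'\Omega^\dagger\bar\xi].$$
The expectation is at most $8E[\|\xi\|_2^2\xi'\Omega^\dagger\xi]+8k_n\mathrm{tr}\,\Omega\le C\mu_n$. Together with the bias condition, this gives part (i).

For part (ii), write $\hat{\mathbb W}_n(\theta_0)=n^{-1/2}\sum_i\omega_i\xi_i-\bar\omega\,n^{-1/2}\sum_i\xi_i$, where $\bar\omega$ is the mean of the weights. The second term has mean square norm $\mathrm{tr}\,\Omega/n=o(\delta_n^2)$. The first equals $\tilde\Omega^{1/2}\mathcal Z$, where $\tilde\Omega=n^{-1}\sum_i\xi_i\xi_i'$ and $\mathcal Z$ is a standard normal vector independent of the data. Set $\mathbb W^\star=\Omega^{1/2}\mathcal Z$.

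For positive semidefinite $A$ and $B$ with $\ker A\subseteq\ker B$, Lemma 1 of Eldan, Mikulincer, and Zhai (2020) states that $\mathrm{tr}\{(A^{1/2}-B^{1/2})^2\}\le\mathrm{tr}\{(A-B)^2A^\dagger\}$. Hence
$$E\|(\tilde\Omega^{1/2}-\Omega^{1/2})\mathcal Z\|_2^2\le E\,\mathrm{tr}\{(\tilde\Omega-\Omega)^2\Omega^\dagger\}\le\mu_n/n=o(\delta_n^2).$$

For part (iii), note that $E\|\xi\|_2^4\le\|\Omega\|_{o,2}\,\mu_n$. Thus $P(\max_i\|\xi_i\|_2>\epsilon\delta_n\sqrt n)\le C\mu_n/(\epsilon^4n\delta_n^4)\to0$ for each $\epsilon>0$. Part (iv) follows from $E\|\mathbb W\|_p\le C\sqrt{k_n}$. ∎

**Proof of Corollary 2.** The residuals are bounded by three, so $\|\xi\|_2\le C\zeta_n$ and $\mu_n\le Ck_n(k_n+\zeta_n^2)$. Assumption 4.2(ii) bounds $\|\Omega\|_{o,2}$. Assumption 4.1(iv) gives $\sqrt n\|E_P[g(V,\theta_0)]\|_2=O((\log n)^{-1/2})$. Now apply Corollary 1. ∎

### A.3 Proofs of Theorem 2 and Proposition 1

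Call a sequence $t_n$ *small* if
$$k_n^{1/p}\sqrt{\log(1+k_n)}B_n\sup_PJ_{[\,]}(t_n^{\kappa_\rho},\mathcal F_n,\|\cdot\|_{P,2})=o(a_n).$$
The sequences $\ell_n$ and $\mathcal R_n+\nu_n\tau_n$ are small by Assumptions 3.6(i) and 3.13(ii). Since $J_{[\,]}$ is concave, a small sequence stays small when multiplied by a constant or by a factor that diverges slowly enough.

We use three facts from CNS, in which $\mathbb G_n=S_n-E_P[S_n]$.

**(F1)** The suprema of $\|\mathbb G_n\|_p$ and $\|\hat{\mathbb W}_n\|_p$ over $\Theta_n^{\rm r}$ are $O_P(b_n)$. For small $t_n$, both processes oscillate by $o_P(a_n)$ over pairs with $\|\theta-\theta'\|_{\mathbf E}\le t_n$. (Lemma S.2.4 and the proof of Lemma S.3.3, with Assumptions 3.3(i) and 3.11.)

**(F2)** Let $\theta_0\in\Theta_{0n}^{\rm r}$, $t_n\to0$, and $K_m\ell_n(\ell_n+t_n)\mathcal S_n(\mathbf L,\mathbf E)=o(a_n/\sqrt n)$. There is a linear map $\mathbb D$ with $\|\mathbb D[h]\|_p\le C\|h\|_{\mathbf E}$ such that
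$$S_n(\theta+h/\sqrt n)-S_n(\theta)=\mathbb D[h]+o_P(a_n).$$
This holds uniformly over $\theta,\theta+h/\sqrt n\in\Theta_n^{\rm r}$ with $\|\theta-\theta_0\|_{\mathbf E}\le t_n$ and $\|h/\sqrt n\|_{\mathbf E}\le C\ell_n$. (Lemmas S.3.3 and S.3.4.)

**(F3)** Let Assumptions 3.8–3.10 hold at $\theta\in\Theta_n^{\rm r}$, and let $\vartheta\in\Theta_n^{\rm r}$ satisfy $\|\theta-\vartheta\|_{\mathbf B}\le\epsilon_n$. Suppose that $\epsilon_n=o(r_n)$ and $r_n\ge2(\ell_n+\epsilon_n)1\{K_g>0\}$, and that either $\epsilon_n\to0$ or all constraints are affine. Then for large $n$, each $h\in\hat V_n(\vartheta,R|\ell_n)$ has a counterpart $h'\in\mathbf B_n$ with
$$\theta+h'/\sqrt n\in R,\qquad\|h'/\sqrt n\|_{\mathbf B}\le2\ell_n,\qquad\|h-h'\|_{\mathbf B}\le C\sqrt n\,\ell_n(\ell_n+\epsilon_n)1\{K_f>0\}.$$
(This is the deterministic Theorem S.5.1. Its statement prints the ratio $\epsilon_n/r_n$ inverted. The condition given here is the one required by Lemma S.5.1, on which it rests.)

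**Proof of Theorem 2.** We write w.p.a.1 for "with probability approaching one, uniformly in $P\in\mathbf P_0$."

*Step 1: The neighborhoods are large.* Let $t_n$ be small. Given the data, the oscillation of $\hat{\mathbb W}_n$ at scale $Ct_n$ is a seminorm of a Gaussian vector. Its conditional mean is at most a universal multiple of its conditional median (Ledoux and Talagrand, 1991, Section 3.1), and so is $o_P(a_n)$ by (F1).

The uncentered process in $\hat\Gamma^{\rm r}$ is $\hat{\mathbb W}_n+\bar\omega S_n$, and $E|\bar\omega|\le n^{-1/2}$. By (F1) and Assumptions 3.2(i) and 3.3(ii), the oscillation of $n^{-1/2}S_n$ is at most $o_P(a_n)+Ck_n^{1/p}B_nt_n^{\kappa_\rho}=o_P(a_n)$. Since $\lambda_n\ge a_n$, we obtain that w.p.a.1
$$\hat N^{\rm r}(\theta)\supseteq\{\theta'\in\Theta_n^{\rm r}:\|\theta'-\theta\|_{\mathbf E}\le t_n\}\quad\text{for all }\theta\in\Theta_n^{\rm r}.\tag{4}$$

*Step 2: Part (i).* By (F1) and Markov's inequality, $\sup_{\hat C_n}\|S_n\|_{\hat\Sigma_n}=O_P(b_n)$. Thus $\hat C_n\subseteq L_n(M)$ with probability arbitrarily close to one when $M$ is large. By Assumption 2(ii), Assumption 3.12(i), and (4), the following holds w.p.a.1 for all $\theta\in\hat C_n$ and $h\in\mathbf B_n$:
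$$\theta+h/\sqrt n\in R\ \text{ and }\ \|h/\sqrt n\|_{\mathbf B}\le2\ell_n\quad\Longrightarrow\quad\theta+h/\sqrt n\in\hat N^{\rm r}(\theta).\tag{5}$$
Every $h\in\hat V_n(\theta,R|\ell_n)$ satisfies the premise. Hence $\hat T^{\rm r}(\theta)\le\hat u_n(\theta)$, which proves (i).

*Step 3: Part (ii).* Let $\Theta_{0n}^{\rm r}=\{\theta_0\}$. Assumptions 2(ii), 3.4(i), and 3.6(ii), together with (F1), give
$$\sup_{\theta\in L_n(M)}\|\theta-\theta_0\|_{\mathbf E}=O_P(\mathcal R_n).\tag{6}$$
The same supremum over $\hat\Theta_n^{\rm r}$ is $O_P(\mathcal R_n+\nu_n\tau_n)$ by Corollary S.1.2. Choose a small $t_n$ with $\mathcal R_n+\nu_n\tau_n=o(t_n)$ such that Assumption 3.13 still holds with $t_n$ in place of $\mathcal R_n+\nu_n\tau_n$. Then w.p.a.1 both $\hat C_n$ and $\hat\Theta_n^{\rm r}$ lie within $\|\cdot\|_{\mathbf E}$-distance $t_n$ of $\theta_0$. Put $\epsilon_n=2t_n\mathcal S_n(\mathbf B,\mathbf E)$.

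We check that (F3) applies at each $\theta\in\hat C_n$. This is immediate for affine constraints. Otherwise $\epsilon_n\to0$, so Assumptions 3.8 and 3.9 hold around $\theta$. If $\Upsilon_F$ is not affine, let $h_0$ be the direction given by Assumption 3.10(ii) at $\theta_0$, and set
$$h_\theta=h_0-\nabla\Upsilon_F(\theta)^-\nabla\Upsilon_F(\theta)[h_0].$$
Then $\nabla\Upsilon_F(\theta)[h_\theta]=0$, and $\|h_\theta-h_0\|_{\mathbf B}\le C\epsilon_n$ by Assumption 3.9. By Assumption 3.8, $\Upsilon_G(\theta)+\nabla\Upsilon_G(\theta)[h_\theta]$ is within $C\epsilon_n$ of $\Upsilon_G(\theta_0)+\nabla\Upsilon_G(\theta_0)[h_0]$. So Assumption 3.10(ii) holds at $\theta$ with half the slack.

Now take $\theta\in\hat C_n$, $\vartheta\in\hat\Theta_n^{\rm r}$, and $h\in\hat V_n(\vartheta,R|\ell_n)$, and let $h'$ be as in (F3). Then $\|h-h'\|_{\mathbf E}=o(a_n)$. Also $\theta+h'/\sqrt n\in\hat N^{\rm r}(\theta)$ by (5), and $\vartheta+h/\sqrt n\in\Theta_n^{\rm r}$ by Assumption 3.12(ii). By (F1) and (F2), uniformly in these choices,
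$$\hat{\mathbb W}_n(\theta)+S_n(\theta+h'/\sqrt n)-S_n(\theta)=\hat{\mathbb W}_n(\vartheta)+S_n(\vartheta+h/\sqrt n)-S_n(\vartheta)+o_P(a_n).$$
Therefore
$$\sup_{\theta\in\hat C_n}\hat T^{\rm r}(\theta)\le\hat U_n(R|\ell_n)+o_P(a_n).\tag{7}$$
By Markov's inequality, w.p.a.1 the remainder exceeds $a_n$ with conditional probability less than $\gamma'-\gamma$. This proves (ii).

*Step 4: Part (iii).* Apply (F1), (4), and (6) with $R=\Theta$, marking the corresponding objects with a superscript u. With probability arbitrarily close to one, $\hat C_n\subseteq L_n^{\rm u}(M)$. Corollary 3.2 requires $\sqrt n\tau_n^{\rm u}/b_n^{\rm u}\to\infty$, so $L_n^{\rm u}(M)\subseteq\hat\Theta_n^{\rm u}$ for large $n$. Hence w.p.a.1, $\hat T^{\rm u}(\theta)\ge\hat U_n(\Theta|+\infty)$ for all $\theta\in\hat C_n$.

By (6), the diameter of $L_n^{\rm u}(M)$ is $O_P(\mathcal R_n^{\rm u})$. By (4), this set is then w.p.a.1 contained in $\hat N^{\rm u}(\theta)$ for each of its points $\theta$. It is a sublevel set of the criterion, so $\hat\Delta=0$ on it. Combining these facts with (7) proves (iii). ∎

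**Proof of Proposition 1.** Let $t_n=\sqrt{k/n}/s_n$. By second moment bounds in the Frobenius norm, the sample means of $ZZ'$, $XX'$, and $ZX'$ are within $O_P(k/\sqrt n)=o_P(s_n)$ of their expectations. So w.p.a.1 the smallest singular value of $\hat\Pi_n$ is at least $s_n/2$.

For $k\times j$ matrices $M_i$, Theorem 4.1.1 of Tropp (2015) gives $E\|\sum_i\omega_iM_i\|_{o,2}\le\sqrt{2v\log(k+j)}$, where $v=\|\sum_iM_iM_i'\|_{o,2}\vee\|\sum_iM_i'M_i\|_{o,2}$. Hence $\hat\sigma_n=O_P(\sqrt{k\log(2k)})$. The Lipschitz constant of the affine map $\hat{\mathbb W}_n$ has conditional mean at most $\bar\sigma_n=\hat\sigma_n+\|\hat\Pi_n\|_{o,2}$. The rate condition gives $\bar\sigma_nt_n=o_P(\lambda_n)$ and $\bar\sigma_n=o_P(\sqrt ns_n)$.

Both $\|S_n(\theta_0)\|_2$ and $E_\omega\|\hat{\mathbb W}_n(\theta_0)\|_2$ are $O_P(\sqrt k)$. Bounding the quantile in $\hat C_n$ by Markov's inequality, we get uniformly in $\theta\in\hat C_n$
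$$\tfrac12\sqrt ns_n\|\theta-\theta_0\|_2\le\|S_n(\theta)\|_2+\|S_n(\theta_0)\|_2\le O_P(\sqrt k)+O_P(1)\,\bar\sigma_n\|\theta-\theta_0\|_2 .$$
So $\sup_{\hat C_n}\|\theta-\theta_0\|_2=O_P(t_n)$. Since $\hat\theta_n$ minimizes the criterion, $\|\hat\theta_n-\theta_0\|_2=O_P(t_n)$ as well.

Let $h$ attain $\hat U_n(R)$. Comparison with $h=0$ gives $\|\hat\Pi_nh\|_2=O_P(\sqrt k)$, so $\hat\sigma_n\|h\|_2/\sqrt n=o_P(\lambda_n)$. W.p.a.1 every $\theta\in\hat C_n$ satisfies $\|\theta-\hat\theta_n\|_2\le r_n$, and then the constraints on $h$ imply $\theta+h/\sqrt n\in R$. Thus $h$ is feasible for $\hat T_n(\theta)$. The result follows because $\sup_{\hat C_n}\|\hat{\mathbb W}_n(\theta)-\hat{\mathbb W}_n(\hat\theta_n)\|_2=o_P(\lambda_n)$. ∎

### A.4 Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Let $P_{n,t}\in\mathbf P_0$ have mean $(0,t,\dots,t)/\sqrt n$. For fixed $t$ this sequence is contiguous to $P_0$, so $P_{n,t}(\hat c_n\le c)\to1$. Since $I_n(R)=\min_j|\sqrt n\bar X_j|$,
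$$\liminf_nP_{n,t}(I_n(R)>\hat c_n)\ge P(|\mathcal Z|>c)\,P(|\mathcal Z+t|>c)^{N-1}.$$
Letting $t\to\infty$ proves the first claim.

For the CNS test, $\hat V_n(\theta,R|\ell_n)=\{0\}$, and $\hat\Theta_n^{\rm r}=R$ with $P_0$-probability tending to one. Its critical value therefore converges under $P_0$ to the $c_N$ solving $P(|\mathcal Z|>c_N)^N=\alpha$. Apply the first claim and let $c\downarrow c_N$. ∎

**Proof of Theorem 4.** Let $a_+$ and $a_-$ denote coordinatewise positive and negative parts. Then $I_n(R)=\|S_+\|_2$, where $S_j=(M_j-m)/\sqrt m$ and the $M_j$ are independent Poisson variables with mean $m$.

*The statistic.* The Poisson identity $E[(M_1-m)\phi(M_1)]=mE[\phi(M_1+1)-\phi(M_1)]$, with $\phi(x)=(x-m)_+$, gives $E[(S_1)_+^2]=P(M_1\ge m)$. By an inequality stated by Ramanujan and proved by Szegő (1928),
$$P(M_1\ge m)\ge\tfrac12+\tfrac13P(M_1=m).$$
Since $P(M_1=m)\sim(2\pi m)^{-1/2}$, we get $E\|S_+\|_2^2\ge k/2+\sqrt{ck}/8$ for large $m$. Also $\mathrm{Var}(\|S_+\|_2^2)\le kE[S_1^4]\le4k$. With probability at least $1-1024/c$, therefore,
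$$I_n(R)\ge\big(k/2+\sqrt{ck}/16\big)^{1/2}=\sqrt{k/2}+\frac{\sqrt c}{16\sqrt2}+o(1).\tag{8}$$

*The bootstrap.* Here $\hat{\mathbb W}_n$ does not depend on $\theta$, and its conditional covariance is at most $\tilde\Omega=n^{-1}\sum_iX_iX_i'$. Each coordinate of $X$ has fourth moment $k+3$, so $E\|X\|_2^4\le5k^2$. Thus $\mathrm{Var}(\mathrm{tr}\,\tilde\Omega)$ and the mean squared Frobenius norm of $\tilde\Omega-I_k$ are both at most $5c$. With probability at least $1-10/\sqrt c$, it follows that
$$\mathrm{tr}\,\tilde\Omega\le k+c^{3/4},\qquad\|\tilde\Omega\|_{o,2}\le1+c^{3/4}.$$
On this event $\|(\hat{\mathbb W}_n)_+\|_2$ has conditional mean at most $(\mathrm{tr}\,\tilde\Omega/2)^{1/2}\le\sqrt{k/2}+o(1)$. Its conditional variance is at most $1+c^{3/4}$ by the Gaussian Poincaré inequality.

We have $\hat\Gamma^{\rm r}(\theta,\ell)\le\ell$, so $\hat\ell^{\rm r}(\theta)\ge\lambda_n$. The point $\theta-(\hat{\mathbb W}_n)_-/\sqrt n$ therefore lies in $\hat N^{\rm r}(\theta)$ unless $\|\hat{\mathbb W}_n\|_2\ge\sqrt n\lambda_n$. That exception has conditional probability at most $\mathrm{tr}\,\tilde\Omega/(n\lambda_n^2)=o(1)$. Outside it, $\hat T^{\rm r}(\theta)\le\|(\hat{\mathbb W}_n)_+\|_2$ for all $\theta\in R$. The CNS statistic obeys the same bound, because $\hat V_n(\theta,R|+\infty)$ contains every $h\le0$.

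By Chebyshev's inequality, both critical values are then at most $\sqrt{k/2}+C_\alpha c^{3/8}+o(1)$, where $C_\alpha$ depends only on $\alpha$. For large $c$ this is below the bound in (8). Both tests thus reject with limiting probability at least $1-1024/c-10/\sqrt c$. ∎
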